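\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\Res}{Res}

\title[Weak approximation for cubic hypersurfaces]{Weak approximation for cubic hypersurfaces\\ by gluing along a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tian's theorem that smooth cubic hypersurfaces of dimension at least two over the function field of a complex curve satisfy weak approximation at all places. The chord construction gives a unirational parametrization with connected general fibres. A local section, restricted to a small circle, therefore lifts to the parameter space. Truncating the Fourier series of the lift and applying the implicit function theorem produces a global section. The proof uses no deformation theory and no information about singular fibres.
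\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a smooth projective connected complex curve, let $K=\CC(B)$, and let $K_b$ be the completion of $K$ at $b\in B$. Varieties are geometrically integral. A smooth $K$-variety $X$ satisfies \emph{weak approximation} if $X(K)$ is dense in $\prod_{b\in S}X(K_b)$ for every finite set $S\subset B$. For $X$ projective, this means that on any projective model over $B$, formal sections at finitely many distinct points can be matched to any given order by a global section.

\begin{theorem}[Tian \cite{Tian}]\label{main}
Every smooth cubic hypersurface $X\subset\PP^{n+1}_K$ with $n\ge2$ satisfies weak approximation.
\end{theorem}

\subsection*{Previous work}
Approximation at places of good reduction was proved by Madore \cite{Madore} for cubic surfaces, and by Hassett and Tschinkel \cite{HT06} for all smooth projective rationally connected varieties. Hassett and Tschinkel conjectured that it holds at all places. They proved this for cubic surfaces with square-free discriminant \cite{HT08} and for cubics of dimension at least $5$ \cite{HT09}.

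I know of two routes to the whole of Theorem~\ref{main}. The first is Tian's \cite{Tian}, later extended to characteristic greater than $5$ in \cite[Theorem A.1]{Tian2}. It uses Corti's standard models, the classification of singular cubic surfaces, a case-by-case ramified base change, strong rational connectedness of the smooth locus of Du Val cubics, and equivariant smoothing of combs.

The second comes from recent preprints on the general conjecture. Building on Gournay \cite{Gournay}, Du, Guo and Xie \cite{DGX} prove an approximation theorem for smooth rationally connected fibrations. Wu \cite[Theorem 1]{Wu} uses their method to treat all places, over real and complex curves. His introduction also records a proof over $\CC$ claimed by Liu, and announced work of Starr and Tian. The method of \cite{DGX,Wu} starts from a global $C^\infty$ section. It grafts in families of rational curves with prescribed first jets on a fine packing of discs, and then solves a nonlinear $\bar\partial$-equation, with Sobolev estimates uniform in the packing.

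\subsection*{What is new}
The contribution of this note is a simpler proof of Theorem~\ref{main}. Call a dominant rational map $\Aff^m_k\dashrightarrow Y$ over a field $k$ a \emph{good parametrization} if its generic fibre is geometrically irreducible. This property is unaffected by shrinking the source or the target. We prove two statements.

\begin{prop}\label{param}
Over a field of characteristic zero, a smooth cubic hypersurface of dimension at least $2$ with a rational point has a good parametrization.
\end{prop}

\begin{prop}\label{criterion}
A smooth variety over $K=\CC(B)$ with a good parametrization satisfies weak approximation.
\end{prop}

By Tsen's theorem a cubic form in at least four variables over $K$ has a nontrivial zero. So Theorem~\ref{main} follows at once from these two propositions.

The proof treats all dimensions and all places alike. It uses no minimal models, resolution of singularities, deformation theory of curves or elliptic estimates, and it does not use the Graber--Harris--Starr theorem or any earlier result on weak approximation. On the other hand it depends on unirationality and on the complex numbers. It does not recover the general conjecture or the results in positive characteristic.

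The ingredients have precedents. The chord construction is classical, and was applied to weak approximation in other ways in \cite{SD,Madore,Tian}. The use of simple connectedness and ramification to separate two covers is familiar from work on the Hilbert property \cite{CZ}. Lemma~\ref{fourier} is an elementary relative of the Cartan splitting used for gluing in Oka theory \cite{For}. The reduction to $B=\PP^1$ by Weil restriction is standard.

\subsection*{Classical facts used}
Besides textbook material, such as the implicit function theorem in Banach spaces, we use the following.
\begin{enumerate}
\item[(F1)] (Segre, Manin, Koll\'ar \cite{Kollar}.) A smooth cubic hypersurface $X$ of dimension $n\geq2$ over a field $k$, with $X(k)\neq\emptyset$, is unirational: there is a dominant rational map $\Aff^n_k\dashrightarrow X$.
\item[(F2)] (Lefschetz theorem and purity \cite[XII, 3.5]{SGA2}, \cite[X, 3.3]{SGA1}.) Let $X$ be a smooth projective hypersurface of dimension at least $2$ over an algebraically closed field, and let $Z\subset X$ be closed of codimension at least $2$. Then $X\setminus Z$ has no nontrivial connected finite \'etale cover.
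\item[(F3)] (\cite[9.7.7]{EGA}.) For a morphism of varieties, the points of the target with geometrically irreducible fibre form a constructible set.
\item[(F4)] (Implicit function theorem over $\CC((t))$.) If $Y$ is a smooth variety over $\CC((t))$, every nonempty $t$-adically open subset of $Y(\CC((t)))$ is Zariski dense.
\item[(F5)] (Wiener's lemma \cite{Katz}.) If a nowhere vanishing continuous function on the circle has an absolutely convergent Fourier series, so does its reciprocal.
\end{enumerate}

\section{A good parametrization of a cubic}

\begin{proof}[Proof of Proposition~\ref{param}]
Let $X=\{F=0\}\subset\PP^{n+1}_k$ be the cubic. Call a pair of geometric points $x,y$ of $X$ \emph{transversal} if they span a line that meets $X$ in exactly three distinct points. In that case write $x*y$ for the third point. Since
\[
F(\lambda x+\mu y)=\lambda\mu\,\bigl(\lambda\,\nabla F(x)\cdot y+\mu\,\nabla F(y)\cdot x\bigr),
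\]
the pair is transversal if and only if $\nabla F(x)\cdot y$ and $\nabla F(y)\cdot x$ are both nonzero. For fixed $x$, these are a linear and a quadratic form in $y$. Their gradients at $y=x$ are $\nabla F(x)$ and $2\nabla F(x)$, so both forms are nonzero, and neither vanishes identically on the irreducible cubic $X$. Thus, for every $x$, the points transversal to $x$ form a dense open set $X_x\subset X$. The map $\iota_x(y)=x*y$ is an involution of $X_x$.

By (F1) there is a finite \'etale map $\psi\colon V\to U$, with $V\subset\Aff^n_k$ and $U\subset X$ dense open. Define
\[
\varphi(u,v)=\psi(u)*\psi(v)
\]
on the open subset of $V\times V\subset\Aff^{2n}_k$ where $\psi(u),\psi(v)$ are transversal. We claim that $\varphi$ is a good parametrization. To check this we may assume that $k$ is algebraically closed. By (F3) it then suffices to show that $\varphi^{-1}(x)$ is nonempty and irreducible for general $x\in X(k)$.

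Choose a point $p_i$ on each irreducible component of $X\setminus U$, and let $x$ lie in the dense open set $\bigcap_i\iota_{p_i}(U\cap X_{p_i})$. Put
\[
U'=\iota_x(U\cap X_x),\qquad V'=\psi^{-1}(U\cap X_x).
\]
Then $\iota_x\circ\psi\colon V'\to U'$ is finite \'etale, and $\varphi^{-1}(x)=V\times_XV'$. This fibre product is finite \'etale over $U\cap U'$, so we must show that $k(V)\otimes_{k(X)}k(V')$ is a field.

By the choice of $x$ we have $x*p_i\in U$, that is, $p_i\in U'$, for every $i$. Hence $X\setminus(U\cup U')$ has codimension at least $2$. Let $E$ and $E'$ be the Galois closures of $k(V)$ and $k(V')$ in an algebraic closure of $k(X)$. The extension $E$ is unramified over $U$, and $E'$ is unramified over $U'$. So $E\cap E'$ is unramified over $U\cup U'$, and $E\cap E'=k(X)$ by (F2). Galois extensions with trivial intersection are linearly disjoint. Hence so are their subfields $k(V)$ and $k(V')$.
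\end{proof}

\section{Two lemmas on the circle}

Let $\TT=\{t\in\CC:|t|=1\}$. The first lemma is standard; note that the map need not be proper.

\begin{lemma}\label{loop}
A surjective submersion of manifolds $M\to\TT$ with connected fibres has a $C^\infty$ section.
\end{lemma}

\begin{proof}
Cover $M$ by \emph{boxes}, that is, open sets diffeomorphic over $\TT$ to $I\times\mathbb R^d$ with $I$ an open arc. Two sections over an arc with values in the same box can be \emph{spliced}: a convex combination using a cutoff function equals the first near the left end and the second near the right end.

Cut $\TT$ into finitely many closed arcs, each having a section over a neighbourhood. Let $s,s'$ be the sections on the two sides of a division point $\theta$. The fibre $M_\theta$ is connected, so there are boxes $Q_1,\dots,Q_e$ with $s(\theta)\in Q_1$, $s'(\theta)\in Q_e$ and $Q_j\cap Q_{j+1}\cap M_\theta\ne\emptyset$. Over a small arc around $\theta$, choose sections $s=s_0,s_1,\dots,s_e=s'$ such that $s_{j-1}$ and $s_j$ take values in $Q_j$. Splicing them on $e$ successive subarcs passes smoothly from $s$ to $s'$. Do this at each division point.
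\end{proof}

Let $\cA$ be the Banach algebra of functions $a(t)=\sum_{j\in\mathbb Z}a_jt^j$ on $\TT$ with $\|a\|=\sum|a_j|<\infty$. It contains the $C^\infty$ functions, its norm dominates the supremum norm, and the Laurent polynomials are dense in it. Let $\cA_-$ be the closed subspace of series involving only $j<0$. The projection $P\colon\cA\to\cA_-$ that deletes the other terms has norm $1$. We give $\cA^n$ the sum norm and apply $P$ componentwise.

\begin{lemma}\label{fourier}
Let $h=(h_1,\dots,h_n)$ be rational functions of $(t,u)\in\CC\times\CC^m$, and let $g\colon\TT\to\CC^m$ be $C^\infty$. Suppose that, for every $t\in\TT$, the map $h$ is regular and vanishes at $(t,g(t))$, and the matrix $J(t)=\frac{\partial h}{\partial u}(t,g(t))$ has rank $n$. Then there are $u\in\cA^m$, arbitrarily close to $g$, such that
\begin{enumerate}
\item[(a)] $u(t)$ involves only finitely many positive powers of $t$;
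\item[(b)] $h(t,u(t))$ lies in $\cA^n$ and involves no negative powers of $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write each $h_i$ in lowest terms. The denominators do not vanish on the graph of $g$, so by (F5) they become units of $\cA$ when we substitute $u=g(t)$. Hence $H(u)=h(t,u(t))$ defines a $C^1$ map from a neighbourhood of $g$ in $\cA^m$ to $\cA^n$. We have $H(g)=0$, and the derivative of $H$ at $g$ is multiplication by $J$.

The matrix $J$ has the $C^\infty$ right inverse $J^*(JJ^*)^{-1}$, where $J^*$ is the conjugate transpose. Truncating the Fourier series of this inverse gives an $m\times n$ matrix $R$ of Laurent polynomials such that $JR-I$ has operator norm less than $1$ on $\cA^n$. For $(p,w)$ near $(g,0)$ in $\cA^m\times\cA_-^n$, put
\[
G(p,w)=P\,H(p+Rw)\in\cA_-^n .
\]
Then $G(g,0)=0$. The partial derivative in $w$ at $(g,0)$ is $w\mapsto w+P\bigl((JR-I)w\bigr)$, which is invertible on $\cA_-^n$. By the implicit function theorem, for each $p$ near $g$ there is $w(p)\in\cA_-^n$ with $G(p,w(p))=0$, and $w(p)\to0$ as $p\to g$.

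Take for $p$ a vector of Laurent polynomials close to $g$, and set $u=p+R\,w(p)$. Then (a) holds because $p$ and $R$ have Laurent polynomial entries, and (b) is the equation $G(p,w(p))=0$.
\end{proof}

\section{Proof of Proposition~\ref{criterion}}

Let $\varphi$ be a good parametrization of a smooth $K$-variety $Y$, and let $S\subset B$ be finite. By (F4) we may replace $Y$ by a dense open subset whenever we wish.

\subsection*{Step 1. Reduction to one place of $\CC(t)$}
We may assume that $Y$ is affine and that $\varphi\colon W\to Y$ is a morphism, with $W\subset\Aff^m_K$ affine and open. Choose a nonconstant $t\in K$ vanishing on $S$. Since $Y(K)\supset\varphi(W(K))$ is nonempty, we may enlarge $S$ to the set of all zeros of $t$. Then $K\otimes_{\CC(t)}\CC((t))=\prod_{b\in S}K_b$. So the Weil restriction $Y'=\Res_{K/\CC(t)}Y$ satisfies
\[
Y'(\CC(t))=Y(K),\qquad Y'(\CC((t)))=\prod_{b\in S}Y(K_b),
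\]
the latter as topological spaces. Also, $\Res W$ is open in an affine space. Over an algebraic closure of $\CC(t)$, the map $\Res\varphi$ is the product of the conjugates of $\varphi$. Hence $Y'$ is a smooth variety and $\Res\varphi$ is a good parametrization of it.

We may therefore assume that $K=\CC(t)$. We must show that a given nonempty open set $\Omega\subset Y(\CC((t)))$ contains a $K$-point.

\subsection*{Step 2. A change of coordinates}
Let $n=\dim Y$ and $y=(y_1,\dots,y_n)$. By the primitive element theorem we may assume that $Y$ is open in a hypersurface $f(t,y,z)=0$ of $\Aff^{n+1}_K$, where $f\in\CC[t,y,z]$ is irreducible and $f_z=\partial f/\partial z$ does not vanish on $Y$. Choose $(\hat y,\hat z)\in\Omega$. After multiplying the coordinates by a power of $t$, we may assume that $(\hat y,\hat z)\in\CC[[t]]^{n+1}$.

Let $a$ be the order of the nonzero series $f_z(t,\hat y,\hat z)$. Choose $N>a$ so large that $\Omega$ contains every solution of $f=0$ congruent to $(\hat y,\hat z)$ modulo $t^N$. Let $(y_0,z_0)\in\CC[t]^{n+1}$ be congruent to $(\hat y,\hat z)$ modulo $t^{2N}$. By Taylor's formula,
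\[
f(t,\;y_0+t^{2N}y,\;z_0+t^Nz)\equiv t^Nf_z(t,\hat y,\hat z)\,z\pmod{t^{2N}} .
\]
Make this affine change of coordinates over $K$. Take as the new $f$ the left side divided by a suitable constant multiple of $t^{N+a}$. We have then arranged that
\begin{equation}\label{normal}
f(0,y,z)=z,\quad\text{and every solution of $f=0$ in $\CC[[t]]^{n+1}$ lies in $\Omega$.}
\end{equation}
The new $f$ is still irreducible, since the substitution is invertible over $\CC[t,t^{-1}]$ and $t\nmid f$. It remains to find \emph{a solution of $f=0$ in rational functions of $t$ with no pole at $t=0$}.

\subsection*{Step 3. Lifting a circle}
Let $\cY\subset\CC^{n+2}$ be the complex hypersurface $f=0$. Write $\varphi=(h,\ell)$, where $h=(h_1,\dots,h_n)$ and $\ell$ are rational functions of $(t,u)\in\CC\times\CC^m$. The rational map
\[
\Phi\colon\CC^{m+1}\dashrightarrow\cY,\qquad \Phi(t,u)=(t,h(t,u),\ell(t,u)),
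\]
induces the same extension of function fields as $\varphi$. By (F3) and generic smoothness, it restricts to a surjective submersion $\Phi\colon\cW\to\cY^\circ$ with connected fibres. Here $\cW\subset\CC^{m+1}$ and $\cY^\circ\subset\cY\cap\{f_z\neq0\}$ are dense Zariski open sets. Since $(t,y)$ are local coordinates on $\cY^\circ$, the matrix $\partial h/\partial u$ has rank $n$ on $\cW$.

The set $\cY\setminus\cY^\circ$ has dimension at most $n$, so some nonzero polynomial $q(t,y)$ vanishes on it. Translating $y$ by a constant vector preserves \eqref{normal}, so we may assume that $q(t,0)$ is not identically zero.

By \eqref{normal} and the implicit function theorem, there is a holomorphic function $\zeta(t,y)$ near the origin with $f(t,y,\zeta(t,y))=0$. Choose $r>0$ so small that $\zeta$ is holomorphic on a neighbourhood of $\{|t|\le r,\ |y|\le r\}$ and $q(t,0)\neq0$ for $|t|=r$. Rescale $t$ so that this circle becomes $\TT$. Now $\zeta$ is holomorphic near $\{|t|\le1,\ |y|\le r\}$, and
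\[
\gamma(t)=(t,0,\zeta(t,0)),\qquad t\in\TT,
\]
is a loop in $\cY^\circ$. Apply Lemma~\ref{loop} to the pullback of $\Phi$ along $\gamma$. It gives a $C^\infty$ map $g\colon\TT\to\CC^m$ with
\[
(t,g(t))\in\cW,\qquad \Phi(t,g(t))=\gamma(t)\qquad(t\in\TT).
\]
In particular, $h$ and $g$ satisfy the hypotheses of Lemma~\ref{fourier}. Moreover, on a neighbourhood of the graph of $g$ in $\cW$,
\begin{equation}\label{branch}
\ell(t,u)=\zeta(t,h(t,u)).
\end{equation}
Indeed, both sides solve $f(t,h(t,u),z)=0$ for $z$, and they agree at each point of the graph, where $f_z\ne0$.

\subsection*{Step 4. Gluing}
Take $u\in\cA^m$ as in Lemma~\ref{fourier}, so close to $g$ that its graph lies in this neighbourhood and $|h(t,u(t))|<r$ on $\TT$.

By (b), the function $h(t,u(t))$ extends from $\TT$ to a function $\eta(t)$ that is continuous for $|t|\le1$ and holomorphic for $|t|<1$. The maximum principle gives $|\eta|<r$. By (a), the series $u(t)$ defines a continuous function for $1\le|t|<\infty$, holomorphic for $|t|>1$, with at most a pole at $\infty$. Define
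\[
s(t)=
\begin{cases}
\bigl(\eta(t),\ \zeta(t,\eta(t))\bigr), & |t|\le1,\\[3pt]
\bigl(h(t,u(t)),\ \ell(t,u(t))\bigr), & |t|\ge1.
\end{cases}
\]
The denominators of $h$ and $\ell$, in lowest terms, do not vanish at $(t,u(t))$ for $t$ on or just outside $\TT$. So the second expression is meromorphic for $1<|t|\le\infty$, and is finite and continuous up to $\TT$ near that circle. The two expressions agree on $\TT$ by \eqref{branch}. By Morera's theorem, $s$ is holomorphic across $\TT$.

Thus the coordinates of $s$ are meromorphic on the Riemann sphere, hence are rational functions of $t$. The first expression shows that $s$ has no pole at $t=0$, and that $f(t,s(t))=0$ on the unit disc, hence identically. By \eqref{normal}, $s$ is a $K$-point of $Y$ lying in $\Omega$. This proves Proposition~\ref{criterion}, and with it Theorem~\ref{main}. \qed

\begin{remark}
The point $s$ need not be the image of a $K$-point under $\varphi$, because $u$ is defined only for $|t|\geq1$. This is why the proof needs no $\CC((t))$-points on the fibres of $\varphi$. We lift only over a circle, and for that, connected fibres are enough.
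\end{remark}

\end{document}
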